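\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\de}{\mathrm d}
\newcommand{\qf}{\mathfrak}
\newcommand{\HS}{\mathcal H}
\newcommand{\Err}{\mathcal O}
\newcommand{\En}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hs}{H^{\mathrm{star}}}
\newcommand{\Rs}{R^{\mathrm{star}}}
\newcommand{\bc}{\mathsf b}
\newcommand{\Gen}{\mathsf G}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dom}{dom}
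\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal approximation of vertex couplings]{Optimal approximation of quantum graph vertex couplings on thin Neumann and Dirichlet networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every self-adjoint vertex coupling is a norm-resolvent limit of magnetic Schr\"odinger operators on any given thin branched manifold, with Neumann or Dirichlet boundary conditions. The potentials are confined to the vertex region, and the topology is left unchanged. For tubes of diameter $\eps$ the error is $\Err(\eps^{1/2})$ with scaled potentials of fixed profile, and $\eps^2/\mu+\Err(\eps^4)$ with unrestricted ones, where $\mu$ is the transverse spectral gap. Both estimates are optimal. Couplings invariant under time reversal need no magnetic field, and they are also limits of pure Dirichlet Laplacians on Euclidean domains.
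\end{abstract}

\maketitle

\section{Introduction}

A quantum graph is an idealisation of a network of thin tubes. At a vertex of degree $n$ the idealised model admits an $n^2$-parameter family of self-adjoint couplings, and one would like to know which of them describe actual junctions, and how accurately. For the Laplacian on a shrinking network with Neumann boundary, or without boundary, the limit is the Kirchhoff coupling \cite{KZ,RS,Post}. Other couplings require potentials or a more singular geometry.

Exner and Post obtained the $\delta$ and $\delta'_{\mathrm s}$ couplings by means of scaled potentials \cite{EP09}. In \cite{EP13} they reached all couplings by lifting the graph approximation of Cheon, Exner and Turek \cite{CET} to a Neumann manifold. Their construction replaces the vertex by a web of additional tubes, much longer than the tube diameter $\eps$, which in general cannot be placed in the plane. The resulting error is $\Err(\eps^{1/28})$, with a slight improvement for some couplings. We are not aware of a better result for general couplings, although the $\delta$ and $\delta'$ interactions on the line have since been approximated geometrically, with error estimates \cite{KP,CK}.

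Less is known about Dirichlet networks. After subtraction of the lowest transverse eigenvalue, the limit is governed by the threshold resonances of the junction, and generically the edges decouple \cite{MV,Gr}. Nontrivial limits were found for bent strips \cite{ACF,CE}; see also \cite{BN} for criteria for a resonance and \cite{Na} for the construction of a double one. Cacciapuoti and Exner \cite{CE} proposed, as a conjectural programme, to obtain wide classes of couplings by starting from a resonant junction and perturbing it at a higher order in $\eps$. For potentials on a star graph this mechanism was analysed by Exner and Manko \cite{EM}. What has been missing is a way to produce a junction with \emph{prescribed} resonances.

The aim of this paper is to solve that inverse problem and to determine the best possible error. Our main result, Theorem~\ref{thm:main}, applies to every coupling and to every given junction of dimension at least two, with either boundary condition. It uses the same resolvent difference as \cite{EP13}. Together with Theorem~\ref{thm:geo} it says the following:
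\begin{enumerate}
\item A fixed vector potential and a scalar potential $\eps^{-2}V+\eps^{-1}W$, all supported in the vertex region, give the error $\Err(\eps^{1/2})$. Apart from the Dirichlet decoupling, no coupling can be approximated faster with potentials bounded below by $-C\eps^{-2}$.
\item If the strength of the potentials is not restricted, the infimum of the error at a non-real point $z$ is exactly $1/\dist(z,[\mu\eps^{-2},\infty))$, where $\mu$ is the transverse spectral gap.
\item The magnetic field can be dropped precisely when the coupling is invariant under time reversal. In the Euclidean Dirichlet case all these couplings can also be obtained from the shape of the junction alone, with error $\Err(\eps^{1/2})$.
\end{enumerate}
The proofs establish existence and do not give the potentials in closed form. We also leave open the best error for potentials of a prescribed strength between those in (1) and (2), for which we have only a lower bound.

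The main step, Theorem~\ref{thm:dens}, shows that local potentials in the vertex region can imitate any bounded nonlocal Robin condition at the entrances of the tubes. To prove it we build a discrete network into the vertex region. This idea comes from the work of Camar-Eddine and Seppecher \cite{CS} on closures of diffusion functionals, and our removal of crossings in dimension two adapts a device of Milton and Seppecher \cite{MS}. The difficulty here is that the network has to carry a vanishing part of the norm, while its energy is indefinite. Exact resonances are then obtained by a stability argument in the spirit of Colin de Verdi\`ere \cite{CdV}.

Section~\ref{sec:graph} contains the preparations on the graph level. In Section~\ref{sec:mfd} we introduce the manifold model and prove the approximation of nonlocal conditions. Section~\ref{sec:conv} deals with the shrinking limit and contains the main theorem together with the lower bounds. In Section~\ref{sec:ex} we turn to networks embedded in Euclidean space.

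\section{Constructions on the graph level}\label{sec:graph}

\subsection{Vertex couplings}

We consider a star graph with $n$ semi-infinite edges and the Hilbert space $L_2(\R_+,\C^n)$. According to \cite{Ku}, the self-adjoint realisations of $f\mapsto-f''$ correspond bijectively to pairs consisting of an orthogonal projection $\Pi$ in $\C^n$ and a Hermitian matrix $\Lambda=\Pi\Lambda\Pi$. The domain consists of the functions $f\in H^2$ with
\begin{equation}\label{eq:bc}
 \bc f:=\Pi^\perp f(0)-\bigl(\Pi f'(0)-\Lambda f(0)\bigr)=0 ,
\end{equation}
where $\Pi^\perp=1-\Pi$. Note that the two terms are orthogonal. We denote the operator by $\Hs$ and its resolvent by $\Rs(z)$; throughout the paper $z\in\C\setminus\R$. The coupling is called \emph{real} if $\Pi$ and $\Lambda$ are real. This means that $\Hs$ commutes with complex conjugation, i.e.\ with time reversal.

For every $f\in H^2$ we have
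\begin{equation}\label{eq:stab}
 \|f-\Rs(z)(-f''-zf)\|\le C|\bc f| .
\end{equation}
Indeed, the function on the left is a square integrable solution of $-u''=zu$ with $\bc u=\bc f$, and $\bc$ is injective on the $n$-dimensional space of such solutions.

For a Hermitian matrix $S$ let $H^S$ be the operator with the condition $f'(0)=Sf(0)$. These operators approximate all the others:
\begin{equation}\label{eq:robin}
 \|(H^{\Lambda+t\Pi^\perp}-z)^{-1}-\Rs(z)\|\to0\quad\text{as }t\to\infty .
\end{equation}
To see this, note that $f=(H^{\Lambda+t\Pi^\perp}-z)^{-1}g$ satisfies $\|f\|_{H^2}\le C\|g\|$ and $\bc f=t^{-1}\Pi^\perp f'(0)$, and apply \eqref{eq:stab}.

\subsection{Discrete networks with a prescribed response}

By a \emph{network} we mean a finite graph $G$ embedded in a Riemannian manifold, with smooth arcs as edges, together with a Hermitian matrix $M$ indexed by its nodes. The nonzero off-diagonal entries of $M$ correspond to the edges. The nodes are divided into \emph{terminals} $T$ and \emph{inner nodes} $I$, and the block $M_{II}$ is required to be invertible. The \emph{response} of the network is the Schur complement $M_{TT}-M_{TI}M_{II}^{-1}M_{IT}$.

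\begin{lemma}\label{lem:net}
Let the complete graph on $T$ be drawn by smooth embedded arcs which meet only at common endpoints and, in dimension two, at finitely many transversal double points. Let $M_0$ be a Hermitian matrix indexed by $T$. Then there is a constant $C$, and for every $N\ge1$ a network with response $M_0$, such that
\begin{enumerate}
\item it lies on the given arcs and on arbitrarily small fixed circles around the double points;
\item it has at most $CN$ nodes, all of degree at most $C$, and its edges have length at most $C/N$;
\item all entries of $M$ and of $M_{II}^{-1}$ are bounded by $C$;
\item if $M_0$ is real, then $M$ is real with non-positive off-diagonal entries.
\end{enumerate}
\end{lemma}

\begin{proof}
We start from $M=M_0$, keeping the arcs which belong to nonzero entries, and modify the form $\ip{Mx}{x}$ by two operations. Each of them adds nodes whose block is invertible and whose elimination restores the previous form. By the quotient formula for Schur complements, the response and the invertibility of $M_{II}$ are preserved.

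The first operation is \emph{subdivision}. We place $2\nu$ new nodes on the edge $pp'$ and replace $2\Re(M_{pp'}x_{p'}\bar x_p)$ by
\begin{equation}\label{eq:chain}
 -2\Re\Bigl(\sum_{k=0}^{2\nu-1}\xi_{k+1}\bar\xi_k+c\,x_{p'}\bar\xi_{2\nu}\Bigr),
 \qquad \xi_0=x_p,\quad c=(-1)^{\nu+1}M_{pp'} .
\end{equation}
The new block is minus the adjacency matrix of a path with an even number of vertices. It is invertible, and its inverse has entries $0,\pm1$. Stationarity with respect to $\xi_k$ for odd $k$ gives $\xi_{k+1}=-\xi_{k-1}$. Hence the sum vanishes, $\xi_{2\nu}=(-1)^\nu x_p$, and we recover the original term.

The second operation removes a \emph{crossing}. Subdividing both edges with $\nu=1$, we may assume that the crossing corresponds to $-2\Re(\xi_1\bar\xi_3+\xi_2\bar\xi_4)$, where the four nodes lie in cyclic order on a small circle around it. We add a node at the crossing, with variable $\xi$, and replace this expression by
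\[
 |\xi|^2+2\Re\sum_{k=1}^4\xi\bar\xi_k+\sum_{k=1}^4|\xi_k|^2+2\Re\sum_{k=1}^4\xi_k\bar\xi_{k+1},\qquad \xi_5=\xi_1 .
\]
This form lives on a wheel, which has no crossing, and the stationary value $\xi=-\sum_k\xi_k$ restores the original expression.

After finitely many steps we have an embedded network independent of $N$. Now we subdivide each of its edges into equal parts with $\nu\in\{N,N+1\}$. In the real case we choose the parity so that $c>0$. Then (1), (2), (4) and the bound on $M$ are clear. Finally, write $M_{II}=\left(\begin{smallmatrix}M'&B\\B^*&D\end{smallmatrix}\right)$, where $D$ belongs to the nodes added in the last step. The entries of $D^{-1}$ are bounded by one, $B$ has a bounded number of nonzero entries, all bounded, and $M'-BD^{-1}B^*$ is a fixed invertible matrix. The block inversion formula gives (3).
\end{proof}

For a vector $x$ on the nodes put $b=(Mx)_I$, and denote by $|\cdot|_1$, $|\cdot|$ and $|\cdot|_\infty$ the $\ell_1$, $\ell_2$ and maximum norms. We have $x_I=M_{II}^{-1}(b-M_{IT}x_T)$ and $\ip{Mx}{x}=\ip{M_0x_T}{x_T}+\ip{M_{II}^{-1}b}{b}$. Consequently, uniformly in $N$,
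\begin{equation}\label{eq:disc}
 |x|_\infty\le C(|x_T|+|b|_1),\qquad \ip{Mx}{x}\ge\ip{M_0x_T}{x_T}-C|b|_1^2 .
\end{equation}
Moreover, $\ip{Mx}{a}=\ip{M_0x_T}{a_T}$ whenever $(Ma)_I=0$.

\section{Schr\"odinger operators on a fixed junction}\label{sec:mfd}

\subsection{The spaces and quadratic forms}

A \emph{junction} is a connected Riemannian manifold $X=X_v\cup Z$ of dimension $m+1\ge2$. Its boundary is Lipschitz or empty, and the metric is smooth up to it. The \emph{vertex part} $X_v$ is compact. The \emph{ends} form the Riemannian product $Z=[0,\infty)\times Y$, where $Y=Y_1\sqcup\dots\sqcup Y_n$ with compact connected $Y_j$, and the product structure extends to a collar $[-2\tau,0]\times Y\subset X_v$. We write $\mathring X_v$ for $X_v$ without $\partial X$ and $\{0\}\times Y$. The longitudinal variable is $s$, and $u(s):=u(s,\cdot)\in L_2(Y)$.

We put $\HS^1=H^1(X)$ in the Neumann case and $\HS^1=H^1_0(X)$ in the Dirichlet case, and denote by $\HS^1(Z)$ the space of restrictions to $Z$. Laplacians are non-negative. We assume that the $\Delta_{Y_j}$, with the corresponding boundary condition, have a common lowest eigenvalue $\lambda$. In the Neumann case this is automatic, with $\lambda=0$. Let $\mu>0$ be the distance from $\lambda$ to the rest of the spectrum of $\Delta_Y$. Using the positive normalised ground states $\phi_j$, we identify $a\in\C^n$ with $\sum_ja_j\phi_j\in L_2(Y)$. This defines the isometric identification operator
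\[
 J\colon L_2(\R_+,\C^n)\to L_2(X),\qquad (Jf)(s)=\sum_jf_j(s)\phi_j\ \text{ on }Z,\qquad Jf=0\ \text{ on }X_v .
\]

For a real one-form $A$ and a real function $V$, both bounded and compactly supported, let $H(A,V)$ be the operator associated with the form
\[
 \int_X\bigl(|\de u+\im Au|^2+(V-\lambda)|u|^2\bigr),\qquad u\in\HS^1 .
\]
We call it \emph{admissible} if $A$ and $V$ are smooth and compactly supported in $\mathring X_v$. On the ends we use the form $\qf z(u)=\int_Z(|\de u|^2-\lambda|u|^2)\ge\|\partial_su\|_Z^2$, for which
\begin{equation}\label{eq:trace}
 \|u(0)\|^2\le2\|u\|_Z\,\qf z(u)^{1/2}.
\end{equation}

Resolvents of operators acting in a subspace are always extended by zero. If $R=(H-\im)^{-1}$ and $B$ is a bounded operator reduced by that subspace, then $H+B$ is invertible if and only if $1+(B+\im)R$ is, and
\begin{equation}\label{eq:pert}
 (H+B)^{-1}=R\bigl(1+(B+\im)R\bigr)^{-1}.
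\end{equation}
We will prove norm convergence of operators by applying them to arbitrary weakly convergent sequences. On $X_v$ we can then use Rellich's theorem, and on the ends the following observation.

\begin{lemma}\label{lem:ends}
Let $u_k\to0$ weakly in $\HS^1(Z)$, and suppose that $\qf z(u_k,w)=\im\ip{u_k}{w}$ for all $w\in\HS^1(Z)$ with $w(0)=0$. Then $\|u_k\|_Z\to0$.
\end{lemma}

\begin{proof}
By separation of variables, $u_k(s)=\exp(-s\sqrt{\Delta_Y-\lambda-\im})\,u_k(0)$, and $\Re\sqrt{t-\im}\ge2^{-1/2}$ for $t\ge0$. Hence $\|u_k\|_Z\le\|u_k(0)\|$. The trace map $\HS^1(Z)\to L_2(Y)$ is compact.
\end{proof}

It is convenient to work with weights and to convert them into potentials afterwards.

\begin{lemma}\label{lem:weight}
Let $\sigma$, $A$, $q$ be real, bounded and measurable, with $\inf\sigma>0$ and $(\sigma,A,q)=(1,0,-\lambda)$ on $Z$. Let $\wt H$ be the operator in $L_2(X,\sigma)$ associated with the form $\int_X\sigma(|\de v+\im Av|^2+q|v|^2)$ on $\HS^1$. Then $\sigma^{1/2}(\wt H-\im)^{-1}\sigma^{-1/2}$ is a norm limit of resolvents of admissible operators. If $A=0$, these can be chosen without vector potential.
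\end{lemma}

\begin{proof}
Choose smooth coefficients $(\sigma_k,A_k,q_k)$, equal to $(1,0,-\lambda)$ outside a compact subset of $\mathring X_v$, which converge to $(\sigma,A,q)$ almost everywhere. We take them, and $1/\sigma_k$, uniformly bounded. The substitution $u=\sigma_k^{1/2}v$ and an integration by parts transform the corresponding operator $\wt H_k$ unitarily into the admissible operator $H(A_k,\,q_k+\lambda-\sigma_k^{-1/2}\Delta\sigma_k^{1/2})$.

Let $g_k\to g$ weakly in $L_2(X)$. The functions $v_k=(\wt H_k-\im)^{-1}\sigma_k^{-1/2}g_k$ and $v_k'=(\wt H-\im)^{-1}\sigma^{-1/2}g_k$ are bounded in $\HS^1$. Passing to the limit in their weak equations, we see that both converge weakly to $(\wt H-\im)^{-1}\sigma^{-1/2}g$. By Rellich's theorem and Lemma~\ref{lem:ends}, $\|\sigma_k^{1/2}v_k-\sigma^{1/2}v_k'\|\to0$.
\end{proof}

\subsection{Lifting a network to the manifold}

Consider a network from Lemma~\ref{lem:net} lying in $\mathring X_v$. For an edge $e$ from $p$ to $p'$, of length $\ell_e$, write $M_{pp'}=-c_e\e^{\im\theta_e}$ with $c_e>0$, and put $q_p=M_{pp}-\sum_{e\ni p}c_e$. Then
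\begin{equation}\label{eq:M}
 \ip{Mx}{x}=\sum_ec_e|\e^{\im\theta_e}x_{p'}-x_p|^2+\sum_pq_p|x_p|^2 .
\end{equation}
Fix smooth real functions $\vartheta_e$ on $[0,\ell_e]$, equal to $0$ near $0$ and to $\theta_e$ near $\ell_e$. In the real case we take $\theta_e=0$ and $\vartheta_e=0$.

For small $r>0$ let $B_p$ be the ball of radius $r$ around $p$. Let $U_e$ be the tube around $e$ given in Fermi coordinates $(t,\xi)$ by $0\le t\le\ell_e$, $|\xi|<r/2$, and put $\sigma_e=c_e\ell_e/\vol_m\{|\xi|<r/2\}$. Denoting mean values by $\av$, we define
\begin{gather*}
 \qf e(v)=\sum_e\sigma_e\int_{U_e}|\de(\e^{\im\vartheta_e}v)|^2+r^{-m}\sum_p\int_{B_p}|\de v|^2,\qquad
 \qf n(v)=\qf e(v)+\sum_pq_p\av_{B_p}|v|^2,\\
 \sigma_G=\sum_e\sigma_e1_{U_e}+r^{-m}\sum_p1_{B_p},\qquad x_p=\av_{B_p}v,\qquad \|v\|_G^2=\qf e(v)+|x|^2 .
\end{gather*}
Overlaps of these sets do no harm, since the contributions are simply added. Let $\Sigma$ be $B_p$ itself, or an $m$-dimensional disc of radius $r/2$ in $B_p$ which is flat in normal coordinates. The scaled Poincar\'e and trace inequalities give
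\begin{equation}\label{eq:poinc}
 \av_\Sigma|v-x_p|^2\le Cr\cdot r^{-m}\int_{B_p}|\de v|^2 .
\end{equation}

\begin{lemma}\label{lem:lift}
For each $N$ there is a linear map $a\mapsto Ea$, independent of $r$, from vectors on the nodes to smooth functions on a neighbourhood of $G$, with $|Ea|\le|a|_\infty$ and $Ea=a_p$ near $p$, such that for all sufficiently small $r$ and all $v\in\HS^1$
\begin{gather}
 \qf n(v)\ge\ip{Mx}{x}-N^{-2}\|v\|_G^2,\label{eq:a}\\
 |\qf n(v,Ea)-\ip{Mx}{a}|\le N^{-2}\|v\|_G\,|a|_\infty,\label{eq:b}\\
 \int\sigma_G|v|^2\le CN^{-2}\|v\|_G^2,\qquad\int\sigma_G\le CN^{-1}.\label{eq:c}
\end{gather}
The constant $C$ does not depend on $N$ or $r$.
\end{lemma}

\begin{proof}
We fix $N$ and let $r\to0$. In Fermi coordinates the metric is Euclidean up to a factor $1+\Err(r)$. Let $F_e(t)$ be the mean of $\e^{\im\vartheta_e}v$ with respect to $\xi$. By \eqref{eq:poinc}, $F_e(0)-x_p$ and $F_e(\ell_e)-\e^{\im\theta_e}x_{p'}$ are $\Err(r^{1/2})\|v\|_G$. The contribution of $U_e$ to $\qf e(v)$ is at least
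\[
 (1-\Err(r))\,c_e\ell_e\|F_e'\|^2\ge(1-\Err(r))\,c_e|F_e(\ell_e)-F_e(0)|^2 .
\]
Together with \eqref{eq:M} and \eqref{eq:poinc} this proves \eqref{eq:a}.

Let $\psi_e\colon[0,\ell_e]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\ell_e$. Near $e$ we set $Ea=\e^{-\im\vartheta_e}((1-\psi_e)a_p+\psi_e\e^{\im\theta_e}a_{p'})$, a function of $t$ only. The ball $B_p$ contributes exactly $q_px_p\bar a_p$ to $\qf n(v,Ea)$. The tube $U_e$ contributes
\[
 c_e\Bigl(F_e(\ell_e)-F_e(0)+\int_0^{\ell_e}F_e'\,(\ell_e\psi_e'-1)\,\de t\Bigr)\overline{(\e^{\im\theta_e}a_{p'}-a_p)}+\Err(r)\|v\|_G|a|_\infty .
\]
We obtain \eqref{eq:b} by first making $\|\ell_e\psi_e'-1\|_{L_2}$ small and then $r$.

Finally, integration along the lines $\xi=\mathrm{const}$ gives
\[
 \sigma_e\int_{U_e}|v|^2\le C\ell_e^2\Bigl(c_e\av_\xi|v(0,\xi)|^2+\sigma_e\int_{U_e}|\de(\e^{\im\vartheta_e}v)|^2\Bigr),
\]
while the balls contribute $\Err(r)\|v\|_G^2$ to $\int\sigma_G|v|^2$. Also $\int\sigma_G=\sum_ec_e\ell_e^2+\Err(r)$. Now \eqref{eq:c} follows from \eqref{eq:poinc} and Lemma~\ref{lem:net}.
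\end{proof}

\subsection{Nonlocal boundary conditions as limits of local potentials}

Let $K$ be a bounded self-adjoint operator in $L_2(Y)$. By \eqref{eq:trace}, the form $\qf z(u)+\ip{Ku(0)}{u(0)}$ on $\HS^1(Z)$ is closed and semibounded. The associated operator $H_K$ in $L_2(Z)$ has the boundary condition $\partial_su(0)=Ku(0)$.

\begin{theorem}\label{thm:dens}
For every junction and every such $K$ there are admissible operators $H_k$ with $\|(H_k-\im)^{-1}-(H_K-\im)^{-1}\|\to0$. If $K$ is real, they can be chosen without vector potential.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:weight} it is enough to construct weighted operators. They depend on three parameters, chosen in the order $h$, $N$, $r$, where $h$ is small and $r\le N^{-2}$. Constants $C$ are independent of all three, and constants $C_h$ may depend on $h$ only.

\emph{Step 1: the form.}
By Vitali's theorem there are finitely many disjoint closed geodesic balls $D_p$ in the interior of $Y$, with centres $y_p$ and radii $h_p\le h$, whose union $D$ covers $Y$ up to a set of measure at most $h$. Over each of them we erect in the collar the cone
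\[
 \bigl\{(h_p(t-1),\exp_{y_p}t\xi):0\le t\le1,\ |\xi|\le h_p\bigr\}.
\]
The tips $p=(-h_p,y_p)$ are our terminals. For a vector $x$ on the nodes we put $\hat x=\sum_{p\in T}x_p1_{D_p}$, and we define $M_0$ by $\ip{M_0x_T}{x_T}=\ip{K\hat x}{\hat x}$. The complement of the cones in $\mathring X_v$ is connected, so we can draw the complete graph on $T$ in it, in general position. Lemma~\ref{lem:net} then provides a network which touches the cones only at their tips.

Let $\sigma_c=t^{-m}$ on the part $t\ge r/(2h_p)$ of each cone and $\sigma_c=0$ elsewhere, and put $\qf c(v)=\int\sigma_c|\de v|^2$. On these parts the measure $\sigma_c\,\de\!\vol$ is comparable to $h_p\,\de t\,\de\xi$, and $|\partial_tv|\le Ch_p|\de v|$. The section $t=r/(2h_p)$ is a disc to which \eqref{eq:poinc} applies. Integrating along the lines $\xi=\mathrm{const}$, we therefore get
\begin{equation}\label{eq:cone}
\begin{gathered}
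 \int\sigma_c\le Ch,\qquad\int\sigma_c|v|^2\le Ch\bigl(\|v(0)\|^2+\qf c(v)\bigr),\\
 \|\hat x-1_Dv(0)\|^2\le Ch\,\qf c(v)+Cr\,\qf e(v).
\end{gathered}
\end{equation}
The rest of the vertex part is suppressed by $\qf g(v)=\int_{X_v}(r^2|\de v|^2+r|v|^2)$. We set
\[
 \qf h=\qf z+\qf c+\qf n+\qf g,\qquad\sigma=1_Z+\sigma_c+\sigma_G+r^21_{X_v}.
\]
After completing a square, $\qf h$ takes the form required in Lemma~\ref{lem:weight}, with $A=0$ if $K$ is real. Let $\wt H$ be the associated operator in $L_2(X,\sigma)$.

Take $g$ with $\|g\|_\sigma\le1$ and put $v=(\wt H-\im)^{-1}g$. The spectral theorem gives
\begin{equation}\label{eq:apriori}
 \|v\|_\sigma\le1,\qquad\|g+\im v\|_\sigma\le1,\qquad\qf h(v)\le1 .
\end{equation}
We abbreviate $\En^2=\|v\|_G^2+\qf g(v)$ and $\rho=N^{-1/2}+N^{-1}\En$.

\emph{Step 2: test functions.}
Let $w\in\HS^1$ have compact support and finite norm $\|w\|_\Lip=\sup|w|+\sup|\de w|$. Let $a$ be a vector on the nodes with $a_p=w(p)$ for $p\in T$. Using fixed radial cut-offs $\zeta_p$ in small disjoint balls around the terminals, we pass to $w^\flat=w-\sum_{p\in T}\zeta_p(w-w(p))$. This function is constant near each terminal, and $\|w^\flat\|_\Lip\le C\|w\|_\Lip$. Put
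\[
 w^\sharp=(1-\zeta)w^\flat+\zeta Ea .
\]
Here $\zeta\in C_c^\infty(\mathring X_v)$ equals one near $G$. Its support is so close to $G$ that $Ea$ is defined on it and that it meets the cones only where $w^\flat=Ea=a_p$. The cut-offs do not depend on $w$, $a$ or $r$.

Thus $w^\sharp=w$ on $Z$ and $w^\sharp=w^\flat$ on the cones. For small $r$ we also have $w^\sharp=Ea$ on the tubes and balls, and $\qf g(w^\sharp)\le N^{-2}(|a|_\infty+\|w\|_\Lip)^2$. We insert $w^\sharp$ into the equation $\qf h(v,\cdot)=\ip{g+\im v}{\cdot}_\sigma$ and use \eqref{eq:b}--\eqref{eq:apriori}. The result is
\begin{multline}\label{eq:test}
 \bigl|\qf z(v,w)+\ip{Mx}{a}-\ip{g+\im v}{w}_Z\bigr|\\
 \le Ch^{1/2}\bigl(1+\qf c(v)^{1/2}\bigr)\|w\|_\Lip+C_h\rho\,\bigl(|a|_\infty+\|w\|_\Lip\bigr).
\end{multline}

\emph{Step 3: uniform bounds.}
Taking $w=0$ in \eqref{eq:test}, we find $|(Mx)_I|_1\le C_h\rho$. Then \eqref{eq:a}, \eqref{eq:disc} and $\qf h(v)\le1$ yield
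\[
 \qf z(v)+\qf c(v)+\ip{K\hat x}{\hat x}\le1+C_h\rho^2 .
\]
By \eqref{eq:trace} and \eqref{eq:cone}, $\|\hat x\|^2\le4\qf z(v)^{1/2}+Ch\,\qf c(v)+C\rho^2$. For small $h$ the term with $K$ can therefore be absorbed, and
\begin{equation}\label{eq:outer}
 \qf z(v)+\qf c(v)+\|\hat x\|^2\le C+C_h\rho^2 .
\end{equation}
Now \eqref{eq:disc} gives $|x|_\infty^2\le C_h(1+\rho^2)$, hence $|x|^2\le C_hN(1+\rho^2)$. From $\qf h(v)\le1$ and \eqref{eq:poinc} we also have $\qf e(v)+\qf g(v)\le1+C_h(|x|^2+r\,\qf e(v))$. For small $r$ this leads to
\[
 \En^2\le C_hN(1+\rho^2)\le C_hN+C_hN^{-1}\En^2 .
\]
If $N$ is large we conclude that $\En^2\le C_hN$ and $\rho^2\le C_h/N$.

We choose $N=N(h)$ so large that all the terms $C_h\rho$ and $C_h/N$ which occur are at most $h$, and then $r=r(h)$ as small as required above. By \eqref{eq:outer}, \eqref{eq:cone}, \eqref{eq:c} and $r^2\|v\|_{X_v}^2\le r\,\qf g(v)$, we have uniformly in $g$
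\begin{equation}\label{eq:final}
 \qf z(v)+\qf c(v)\le C,\qquad\|\hat x-1_Dv(0)\|^2\le Ch,\qquad\int_{X_v}\sigma|v|^2\le Ch .
\end{equation}

\emph{Step 4: the limit.}
Let $h_k\to0$, and let $g_k$ and $v_k$ be as above. Passing to a subsequence, we may assume that $g_k|_Z\to g$ weakly in $L_2(Z)$ and $v_k|_Z\to u$ weakly in $\HS^1(Z)$. By \eqref{eq:final} and the compactness of the trace, $\hat x_k\to u(0)$ in $L_2(Y)$.

Fix $w$ as in Step~2 and extend its values at the terminals to a vector $a_k$ with $(Ma_k)_I=0$. Then $|a_k|_\infty\le C_{h_k}\|w\|_\Lip$ by \eqref{eq:disc}. Moreover, $\ip{Mx_k}{a_k}=\ip{K\hat x_k}{\hat a_k}$ and $\hat a_k\to w(0)$ in $L_2(Y)$. The right-hand side of \eqref{eq:test} is $\Err(h_k^{1/2})$, so in the limit
\[
 \qf z(u,w)+\ip{Ku(0)}{w(0)}=\ip{g+\im u}{w}_Z .
\]
The functions $w|_Z$ are dense in $\HS^1(Z)$, hence $u=(H_K-\im)^{-1}g$. Lemma~\ref{lem:ends} now shows that $v_k|_Z-(H_K-\im)^{-1}(g_k|_Z)\to0$ in norm. Together with the last estimate in \eqref{eq:final}, this proves that $\sigma^{1/2}(\wt H-\im)^{-1}\sigma^{-1/2}\to(H_K-\im)^{-1}$ in operator norm.
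\end{proof}

\section{Convergence of the scaled operators}\label{sec:conv}

Let $X_\eps=\eps X$ be the manifold $X$ with all lengths multiplied by $\eps$. It is again a junction, with $\lambda\eps^{-2}$ and $\mu\eps^{-2}$ in place of $\lambda$ and $\mu$. We write $H_\eps(A,V)$ for the Schr\"odinger operators on it, and keep the symbol $J$ for its identification operator. The operator $H_\eps(A,\eps^{-2}V)$ is unitarily equivalent to $\eps^{-2}H(A,V)$, and we call it the \emph{rescaling} of $H(A,V)$.

\subsection{The threshold matrix}

Let $H=H(A,V)$ with potentials vanishing on $Z$. If $u\in\dom H$, then $f=J^*u$ belongs to $H^2$ and $-f''=J^*Hu$. Put $P=JJ^*$, and $\Phi a=J(2a\e^{-s})$ for $a\in\C^n$. If $H+P$ is invertible, we define the Hermitian \emph{threshold matrix}
\[
 \Theta(H)=\Phi^*(H+P)^{-1}\Phi-\tfrac12 .
\]
To see its meaning, let $(H+P)u=\Phi a$. Then $f=(f(0)+as)\e^{-s}$ and $\Phi^*u=f(0)+a/2$, so that
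\begin{equation}\label{eq:theta}
 f(0)+f'(0)=a,\qquad f(0)=\Theta(H)a .
\end{equation}

\begin{proposition}\label{prp:crit}
For small $\eps>0$ let $H^{(\eps)}$ be an operator of the above type on a junction $X^{(\eps)}$. Suppose that
\[
 \|(H^{(\eps)}+P)^{-1}\|\le C_0,\qquad\|\Theta(H^{(\eps)})-\Pi+\eps\Lambda\|\le C_0\eps^2 .
\]
Then its rescaling $H_\eps$ on $\eps X^{(\eps)}$ satisfies
\begin{equation}\label{eq:local}
 \|u-JJ^*u\|+|\bc J^*u|\le C\eps^{1/2}\bigl(\|u\|+\|H_\eps u\|\bigr),\qquad u\in\dom H_\eps,
\end{equation}
with $C$ depending only on $C_0$ and $\|\Lambda\|$. Consequently,
\[
 \|J\Rs(z)J^*-(H_\eps-z)^{-1}\|=\Err(\eps^{1/2}).
\]
\end{proposition}

\begin{proof}
We first work with $H=H^{(\eps)}$. For $u\in\dom H$ put $f=J^*u$, $a=f(0)+f'(0)$ and $f_0=(f(0)+as)\e^{-s}$. The functions $f$ and $f_0$ have the same Cauchy data at zero. Hence $u_0=u-J(f-f_0)$ belongs to $\dom H$, and
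\[
 (H+P)u_0=\Phi a+(1-P)Hu .
\]
Since $(1-P)u_0=(1-P)u$ and $\Phi^*u_0=f(0)+a/2$, it follows that
\[
 \|(1-P)u\|\le C(|a|+\|Hu\|),\qquad|f(0)-\Theta(H)a|\le C\|Hu\| .
\]

Now let $u\in\dom H_\eps$ with $\|u\|+\|H_\eps u\|=1$, and put $f=J^*u$. Then $|f(0)|+|f'(0)|\le C$. When we return to $X^{(\eps)}$, the Cauchy data become $\eps^{1/2}f(0)$ and $\eps^{3/2}f'(0)$, and $\|Hu\|\le\eps^2$. The two estimates give $\|u-Jf\|\le C\eps^{1/2}$ and
\[
 \bigl|\Pi^\perp f(0)-\eps\bigl(\Pi f'(0)-\Lambda f(0)\bigr)\bigr|\le C\eps^{3/2}.
\]
The two terms on the left are orthogonal, so $|\bc f|\le C\eps^{1/2}$. This proves \eqref{eq:local}. For $u=(H_\eps-z)^{-1}g$ we have $-f''-zf=J^*g$, and the last claim follows from \eqref{eq:stab}.
\end{proof}

\subsection{Potentials with a prescribed threshold matrix}

\begin{proposition}\label{prp:tune}
For every junction and every orthogonal projection $\Pi$ there is an admissible operator $H$ such that $H+P$ is invertible and $\Theta(H)=\Pi$. Moreover, there is a linear map $\Lambda\mapsto W_\Lambda\in C_c^\infty(\mathring X_v,\R)$, defined on Hermitian matrices, such that
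\[
 \Theta(H+\eps W_\Lambda)=\Pi-\eps\Lambda+\Err(\eps^2)
\]
locally uniformly in $\Lambda$. If $\Pi$ is real and only real $\Lambda$ are considered, no vector potential is needed.
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:dens} with the longer ends $[-\tau,\infty)\times Y$, while $P$ and $\Phi$ keep their meaning. The region $(-\tau,0)\times Y$ then remains available for fine tuning. We choose $K$ so that the tuning can move the threshold matrix in every direction.

Let $\Omega=\sqrt{\Delta_Y-\lambda}$. Pick real eigenfunctions $\chi_1,\dots,\chi_{2n}$ on $Y_1$ with $\Omega\chi_l=\omega_l\chi_l$ and $\omega_{l+1}>2\omega_l>0$. Define $\Xi\colon\C^n\to L_2(Y)$ on the standard basis by $\Xi e_k=\chi_k+\im\chi_{n+k}$, or by $\Xi e_k=\chi_k$ in the real case. For $\alpha\in\C^n\subset L_2(Y)$ and $\beta\perp\C^n$ set
\[
 \ip{K(\alpha+\beta)}{\alpha+\beta}=-\tau^{-1}|\Pi^\perp\alpha|^2+\ip{\Omega\Xi\alpha}{\Xi\alpha}-2\Re\ip{\Omega\Xi\alpha}{\beta}.
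\]

A solution of $(H_K+P)u=\Phi a$ has the form $u(s)=f(s)+\e^{-(s+\tau)\Omega}\beta$. Here $f$ is $\C^n$-valued, affine on $[-\tau,0]$, and $f(0)+f'(0)=a$. With $\alpha=f(-\tau)=f(0)-\tau f'(0)$, the boundary condition at $s=-\tau$ reads
\[
 \beta=\Xi\alpha,\qquad f'(0)=-\tau^{-1}\Pi^\perp\alpha .
\]
The second equation is equivalent to $\Pi f'(0)=0$ and $\Pi^\perp f(0)=0$. Thus
\[
 f(0)=\Pi a,\qquad\alpha=(\Pi-\tau\Pi^\perp)a .
\]
In particular, $H_K+P$ is injective. Since $K$ involves only finitely many transverse modes, the essential spectrum of $H_K+P$ begins at $\min\{1,\mu\}>0$. Hence this operator is invertible, and $\Theta(H_K)=\Pi$ by \eqref{eq:theta}.

Put $U=(H_K+P)^{-1}\Phi$. The derivative of $W\mapsto\Theta(H_K+W)$ at zero is $W\mapsto-U^*WU$. We claim that it maps the real functions in $C_c^\infty((-\tau,0)\times\mathring Y_1)$ onto the Hermitian matrices, or onto the real symmetric ones in the real case. As $a\mapsto\alpha$ is bijective, we may use the solutions $u_k$ with $\alpha=e_k$. If the claim fails, there is a nonzero Hermitian, respectively real symmetric, matrix $(c_{kl})$ with
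\[
 \sum_{k,l}c_{kl}u_k\bar u_l=0\quad\text{on }(-\tau,0)\times Y_1 .
\]
The left-hand side is an exponential polynomial in $s+\tau$. With $\omega_0=0$, the exponents $\omega_k+\omega_l$, $0\le k\le l\le2n$, are all distinct. For $1\le k,l\le n$, the coefficient belonging to $\omega_k+\omega_l$ is a nonzero multiple of $(c_{kl}+c_{lk})\chi_k\chi_l$. In the complex case, the one belonging to $\omega_k+\omega_{n+l}$ is $\im(c_{lk}-c_{kl})\chi_k\chi_{n+l}$. An eigenfunction on a connected manifold cannot vanish on an open set \cite{Ar}, so none of these products vanishes identically. Hence $c=0$, which proves the claim.

Choose a finite-dimensional space $\mathcal W$ of such potentials on which the derivative is bijective, and let $H_k$ be the operators from Theorem~\ref{thm:dens}. By \eqref{eq:pert}, $(H_k+P)^{-1}\to(H_K+P)^{-1}$ in norm. The Neumann series then shows that $\Theta(H_k+W)\to\Theta(H_K+W)$ in $C^1$ on a neighbourhood of zero in $\mathcal W$. In the real case all these matrices are real. By the inverse function theorem, for large $k$ there is a small $W_k\in\mathcal W$ with $\Theta(H_k+W_k)=\Pi$, at which the derivative is still bijective. We fix such a $k$, put $H=H_k+W_k$, and let $W_\Lambda$ be the preimage of $-\Lambda$ under that derivative.
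\end{proof}

\subsection{The optimal error}

We first determine the limits of any approximation. For an operator $H_\eps=H_\eps(A,V)$ write
\[
 d_z(H_\eps)=\|J\Rs(z)J^*-(H_\eps-z)^{-1}\| .
\]
This is the quantity estimated in \cite{EP13}, if the additional tubes used there are counted as part of the vertex region.

\begin{proposition}\label{prp:lower}
Let $A$ and $V$ be any bounded, compactly supported potentials on $X_\eps$, and let $H_\eps=H_\eps(A,V)$.
\begin{enumerate}
\item We have $d_z(H_\eps)\ge1/\dist(z,[\mu\eps^{-2},\infty))$.
\item If $\Pi\ne0$ and $V\ge-\kappa^2$ with $\kappa\ge\eps^{-1}\ge1$, then $d_z(H_\eps)\ge c\kappa^{-1/2}$. The constant $c>0$ depends only on $z$, $\tau$, $\lambda$ and the coupling.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $t\ge\mu\eps^{-2}$ take normalised wave packets $u_k$ in the first excited transverse mode, escaping to infinity, with $(H_\eps-t)u_k\to0$. Then $J^*u_k=0$ and $\|(H_\eps-z)^{-1}u_k\|\to|t-z|^{-1}$.

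(2) Fix a smooth compactly supported $f\in\dom\Hs$ with $|f(0)|=1$. Put $g=(\Hs-z)f$, $u=(H_\eps-z)^{-1}Jg$ and $\delta=\|u-Jf\|$, so that $\delta\le d_z(H_\eps)\|g\|$. With $l=\tau/\kappa$, the region $|s|<2l$ lies in the product part of $X_\eps$. We have to show that $\delta^2\ge cl$, and so may assume $\delta^2\le l$. Then $\int_{|s|<2l}|u|^2\le Cl$.

Let $\chi(s)$ be a cut-off equal to one for $|s|\le l$ and supported in $|s|<2l$. Testing the equation with $\chi^2u$ and using $V-\lambda\eps^{-2}\ge-Cl^{-2}$, we obtain $\int_{|s|<l}|\de u+\im Au|^2\le C/l$. The function $F(s)=\|u(s)\|$ satisfies $|F'(s)|\le\|(\de u+\im Au)(s)\|$, whence $|F(s)-F(-s)|\le C(s/l)^{1/2}$ for $0<s<l$. For $0<s<cl$ with a small $c$ we therefore have
\[
 \|u(s)-(Jf)(s)\|+\|u(-s)\|\ge|f(s)|-F(s)+F(-s)\ge\tfrac12 .
\]
Since $Jf$ vanishes for negative $s$, integration gives $\delta^2\ge cl/8$.
\end{proof}

We can now prove the main result of the paper.

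\begin{theorem}\label{thm:main}
Let $X$ be any junction, with Neumann or Dirichlet boundary conditions or without boundary, and let $\Hs$ be the star graph operator with an arbitrary self-adjoint coupling.
\begin{enumerate}
\item There are $A$, $V$, $W$, smooth, compactly supported in $\mathring X_v$ and independent of $\eps$, such that $H_\eps=H_\eps(A,\eps^{-2}V+\eps^{-1}W)$ satisfies
\[
 \|J\Rs(z)J^*-(H_\eps-z)^{-1}\|=\Err(\eps^{1/2})
\]
for every $z\in\C\setminus\R$. If $\Pi\ne0$, no family with scalar potentials bounded below by $-C\eps^{-2}$ has error $o(\eps^{1/2})$.
\item For every $\eps>0$ and $z\in\C\setminus\R$,
\[
 \inf_{H_\eps\text{ admissible}}\|J\Rs(z)J^*-(H_\eps-z)^{-1}\|=\frac1{\dist(z,[\mu\eps^{-2},\infty))} .
\]
There is a single family of admissible operators whose error is $\eps^2/\mu+\Err(\eps^4)$ for every $z\in\C\setminus\R$.
\end{enumerate}
Both assertions hold without vector potentials if and only if the coupling is real.
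\end{theorem}

\begin{proof}
(1) Apply Proposition~\ref{prp:crit} to the operators $H+\eps W_\Lambda$ from Proposition~\ref{prp:tune}. The optimality is Proposition~\ref{prp:lower}(2).

(2) Fix $\eps$ and apply Theorem~\ref{thm:dens} to the junction $X_\eps$. We let $K$ act as a Hermitian matrix $S$ on $\C^n$ and as zero on the orthogonal complement. Then $H_K=JH^SJ^*\oplus H^\perp$, where $H^\perp$ acts on the excited modes, does not depend on $S$, and has the spectrum $[\mu\eps^{-2},\infty)$. In view of \eqref{eq:robin}, resolvents of admissible operators come arbitrarily close, at the point $\im$, to
\[
 R_0(z):=J\Rs(z)J^*+(H^\perp-z)^{-1}.
\]
The resolvent equation gives, for $R(z)=(H_\eps-z)^{-1}$,
\[
 R(z)-R_0(z)=\bigl(1+(z-\im)R(z)\bigr)\bigl(R(\im)-R_0(\im)\bigr)\bigl(1+(z-\im)R_0(z)\bigr),
\]
so the same is true at every $z$. Hence the infimum is at most $\|(H^\perp-z)^{-1}\|$, and Proposition~\ref{prp:lower}(1) gives equality. For the last claim of (2), choose $H_\eps$ with $\|R(\im)-R_0(\im)\|\le\eps^4$.

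If the coupling is real, both constructions work with $A=0$. Conversely, if $A=0$, then $H_\eps$ and $J$ commute with complex conjugation, and so does the limit operator.
\end{proof}

\begin{remark}
The potentials in (1) are stronger than those of \cite{EP13}, but they are supported in a region of size $\eps$. By Proposition~\ref{prp:lower}(2), those in (2) must have depth at least of order $\eps^{-8}$ when $\Pi\ne0$. Under the constraint $V\ge-\kappa^2$, $\kappa\ge\eps^{-1}$, the error is then at least of order $\kappa^{-1/2}+\eps^2$. We have shown that this bound is attained for $\kappa=C\eps^{-1}$ and for sufficiently large $\kappa$, but not in between.
\end{remark}

\section{Embedded networks}\label{sec:ex}

\subsection{Dirichlet networks without potentials}

Theorem~\ref{thm:main} applies in particular to junctions $X\subset\R^{m+1}$, including planar ones of any degree. In the Neumann case potentials are in general unavoidable, since pure Laplacians can only produce non-negative limits. In the Dirichlet case the subtraction of the threshold supplies a negative potential, and the shape of the domain can do the rest.

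\begin{theorem}\label{thm:geo}
Let $X\subset\R^{m+1}$ be a Dirichlet junction whose ends are straight half-cylinders with pairwise different directions, and let a real coupling be given. Then there are a junction $X'\subset\R^{m+1}$, equal to $X$ outside a ball, and finitely many points in its vertex part with the following property. Removing from $X'$ closed balls centred at these points, with suitable radii depending on $\eps$, one obtains junctions $X^{(\eps)}$ whose Dirichlet Laplacians satisfy
\[
 \bigl\|J\Rs(z)J^*-(\Delta_{\eps X^{(\eps)}}-\lambda\eps^{-2}-z)^{-1}\bigr\|=\Err(\eps^{1/2}).
\]
If $\Lambda=0$, the radii do not depend on $\eps$.
\end{theorem}

As before, non-real couplings cannot occur, and for $\Pi\ne0$ the rate is optimal by Proposition~\ref{prp:lower}.

\begin{proof}
We make the potentials non-negative by narrowing the tubes, replace them by holes, and finally restore the exact threshold matrix.

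\emph{Step 1: a family on the graph.}
Let $\mathcal S$ be a small closed ball of real symmetric matrices centred at $-\Pi^\perp$. For $S\in\mathcal S$ we consider $H^S$ and regard the part $s\ge1$ of the graph as its ends. Thus $P$ is replaced by $P_1=1_{[1,\infty)}$, and $\Phi$ by $\Phi_1a=2a\e^{1-s}1_{[1,\infty)}$. The relevant solutions are $(1+sS)f(0)$ on $[0,1]$, and $1+2S$ is invertible. Hence $H^S+P_1$ is invertible, and by \eqref{eq:theta} the threshold matrix is
\[
 \Theta_1(S)=(1+S)(1+2S)^{-1}=\tfrac12+\tfrac12(1+2S)^{-1}.
\]
This map is a homeomorphism of $\mathcal S$ onto a set containing a closed ball $\mathcal B$ of real symmetric matrices with centre $\Theta_1(-\Pi^\perp)=\Pi$. We denote its radius by $2\delta_1$.

\emph{Step 2: narrowing the tubes.}
Take $V$ and $W_S$ from the real case of Proposition~\ref{prp:tune} for the projection $1$. The operators $H_\eta^S=H_\eta(0,\eta^{-2}V+\eta^{-1}W_S)$ on $\eta X$ satisfy \eqref{eq:local}, with $\eta$ in place of $\eps$ and $\bc f=Sf(0)-f'(0)$, uniformly in $S\in\mathcal S$.

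Choose $\varrho_0\in(0,1)$ with $\lambda(\varrho_0^{-2}-1)>\sup|V|+1$. Let $\varrho(s)$ be smooth with values in $[\varrho_0,1]$, equal to $1$ for $s\le\frac12$ and on the vertex part, and equal to $\varrho_0$ for $s\ge\frac34$. We regard $Y_j$ as a subset of the hyperplane through the origin orthogonal to the $j$-th end, and replace the cross-section $\eta Y_j$ at $s$ by $\eta\varrho(s)Y_j$. For small $\eta$ the ends remain disjoint, and we obtain a junction $\wt X$. We let its ends begin at $s=1$; its threshold is $\lambda(\eta\varrho_0)^{-2}$.

Put $\beta=\varrho'/\varrho$, $\Gen=y\cdot\nabla_y+m/2$ and $\gamma_j=\|\Gen\phi_j\|^2$, which does not depend on $\eta$. Let $\wt H^S$ be the operator on $\wt X$ without vector potential and with the scalar potential
\[
 V^S=\eta^{-2}V+\eta^{-1}W_S+\lambda\eta^{-2}(\varrho_0^{-2}-\varrho^{-2})-\gamma_j\beta^2 .
\]
Since $\varrho-\varrho_0$ is non-negative with bounded second derivative, we have $\beta^2\le C(\varrho-\varrho_0)$. For small $\eta$ it follows that $V^S\ge0$. Moreover, $V^S$ vanishes for $s\ge\frac34$, and it is strictly positive wherever it depends on $S$.

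We identify $L_2(\wt X)$ with $L_2(\eta X)$ by the unitary map $v(s,y)=\varrho^{m/2}u(s,\varrho y)$, and claim that
\begin{equation}\label{eq:taper}
 \|(\wt H^S-\im)^{-1}-J(H^S-\im)^{-1}J^*\|=\Err(\eta^{1/2})
\end{equation}
uniformly in $S$, where $J$ refers to $\eta X$. On the $j$-th end of $\eta X$ the form of $\wt H^S$ becomes
\[
 \int\bigl(\|\partial_sv-\beta\Gen v\|^2+\varrho^{-2}\qf t(v)-\gamma_j\beta^2\|v\|^2\bigr)\de s,\qquad
 \qf t(v)=\|\nabla_yv\|^2-\lambda\eta^{-2}\|v\|^2,
\]
with norms taken over the cross-section. Let $v=(\wt H^S-\im)^{-1}g$ with $\|g\|\le1$, and write $f=J^*v$, $v^\perp=v-Jf$. On each cross-section, $\|v^\perp\|^2+\|\Gen v^\perp\|^2\le C\eta^2\qf t(v)$. Testing with $\chi^2v$, where $\chi(s)$ vanishes near the vertex part and equals one for $s\ge\frac14$, gives
\[
 \int_{1/4}^\infty\bigl(\|\partial_sv-\beta\Gen v\|^2+\qf t(v)\bigr)\de s\le C .
\]
So $v^\perp$ and $\Gen v^\perp$ have norm $\Err(\eta)$ on $s\ge\frac14$. Next let $\chi_1$ be a cut-off equal to one on the vertex part and for $s\le\frac14$, and zero for $s\ge\frac12$. Then $\chi_1v\in\dom H_\eta^S$ and $\|H_\eta^S\chi_1v\|\le C$. By \eqref{eq:local}, both $\|v^\perp\|$ and $|f'(0)-Sf(0)|$ are $\Err(\eta^{1/2})$.

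Now we test the equation with $J\varphi$, where $\varphi\in H^1_0$. Since $\ip{\Gen\phi_j}{\phi_j}=0$, the integrand on the $j$-th end is
\[
 f_j'\bar\varphi_j'-\beta\bar\varphi_j\,\partial_s\ip{v^\perp}{\Gen\phi_j}-\beta\ip{\Gen v^\perp}{\varphi_j'\phi_j-\beta\varphi_j\Gen\phi_j};
\]
the terms with $\gamma_j$ have cancelled. After an integration by parts in the middle term, the last two terms contribute $\Err(\eta)\|\varphi\|_{H^1}$. On $[0,\frac12]$ we have exactly $-f''=\im f+J^*g$. Hence, for all $\varphi\in H^1$,
\[
 \ip{f'}{\varphi'}+\ip{Sf(0)}{\varphi(0)}-\ip{\im f+J^*g}{\varphi}=\Err(\eta^{1/2})\|\varphi\|_{H^1}.
\]
Taking $\varphi=(H^S+\im)^{-1}\psi$ with arbitrary $\psi\in L_2$, we get $\|f-(H^S-\im)^{-1}J^*g\|=\Err(\eta^{1/2})$. This proves \eqref{eq:taper}.

For the junction $\wt X$ we have $P=JP_1J^*$ and $\Phi=J\Phi_1$. By \eqref{eq:pert} there is a $\delta_0>0$, independent of $\eta$ and $S$, such that for operators $H$ on $\wt X$, or on $\wt X$ with holes in its vertex part,
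\begin{multline}\label{eq:close}
 \|(H-\im)^{-1}-J(H^S-\im)^{-1}J^*\|\le2\delta_0\\
 \Longrightarrow\quad\|(H+P)^{-1}\|\le C\quad\text{and}\quad\|\Theta(H)-\Theta_1(S)\|\le\delta_1 .
\end{multline}
We fix $\eta$ so small that the norm in \eqref{eq:taper} is at most $\delta_0$.

\emph{Step 3: perforation.}
We use the construction of Cioranescu and Murat \cite{CM} in the form given by Dal Maso and Malusa \cite{DM}. The short argument is included because we need uniformity in $S$. Consider the cubes $Q$ of a lattice of mesh $\delta$ whose closures lie in the interior of $\wt X$, and their inscribed balls $B_Q$. If $\int_QV^S>0$, remove the closed ball concentric with $B_Q$ whose capacity relative to $B_Q$ equals $\int_QV^S$. The set of these cubes does not depend on $S$, and the radii are continuous in $S$. Let $\wt X^S$ be the resulting junction and $L^S$ its Dirichlet Laplacian minus the threshold.

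Let $w$ be zero on the holes, harmonic in the rest of the perforated balls $B_Q$, and one elsewhere. Then $\|\nabla w\|^2\le\int V^S$, and so $\|1-w\|\le C\delta$. If $\psi\in H^1$ vanishes on the holes and is supported in a fixed compact subset of the interior of $\wt X$, then Green's formula and the Poincar\'e inequality give, for small $\delta$,
\[
 \int\nabla\psi\cdot\nabla w=\sum_Q\av_{\partial B_Q}\psi\int_QV^S=\int V^S\psi+\Err(\delta)\|\psi\|_{H^1}.
\]
Consider sequences of meshes tending to zero, $S_k\to S$, and $g_k\to g$ weakly. The functions $v_k=(L^{S_k}-\im)^{-1}g_k$ are bounded in $H^1_0(\wt X)$; let $v$ be a weak limit point. For $\varphi\in C_c^\infty$ we have, along the corresponding subsequence,
\begin{align*}
 \int\nabla v_k\cdot\nabla(w_k\bar\varphi)
 &=\int w_k\nabla v_k\cdot\nabla\bar\varphi+\int\nabla(v_k\bar\varphi)\cdot\nabla w_k-\int v_k\nabla\bar\varphi\cdot\nabla w_k\\
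 &\longrightarrow\int\bigl(\nabla v\cdot\nabla\bar\varphi+V^Sv\bar\varphi\bigr),
\end{align*}
since $\nabla w_k\to0$ weakly and $v_k\to v$ locally in $L_2$. Thus $v=(\wt H^S-\im)^{-1}g$. By Rellich's theorem and Lemma~\ref{lem:ends}, $\|(L^S-\im)^{-1}-(\wt H^S-\im)^{-1}\|\to0$ as $\delta\to0$, uniformly in $S$. We fix $\delta$ so that this norm is at most $\delta_0$. Then \eqref{eq:close} applies to $H=L^S$.

\emph{Step 4: the exact threshold matrix.}
The real symmetric matrix $\wt\Theta(S)=\Theta(L^S)$ is continuous in $S$. Indeed, a small change of the radii is undone by a diffeomorphism which is $C^1$-close to the identity and equal to it away from the holes, and this changes the form of $L^S+P$ only slightly. Put $\eps'=\eps/(\eta\varrho_0)$ and assume $\eps'\|\Lambda\|\le\delta_1$. By \eqref{eq:close}, the continuous map
\[
 B\longmapsto\Pi-\eps'\Lambda+B-\wt\Theta(\Theta_1^{-1}(B))
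\]
takes $\mathcal B$ into itself. Brouwer's theorem yields $S=S(\eps)$ with $\wt\Theta(S)=\Pi-\eps'\Lambda$; if $\Lambda=0$, the same $S$ serves for all $\eps$. It remains to apply Proposition~\ref{prp:crit} with the parameter $\eps'$, and to set $X'=(\eta\varrho_0)^{-1}\wt X$ and $X^{(\eps)}=(\eta\varrho_0)^{-1}\wt X^{S(\eps)}$.
\end{proof}

\subsection{Particular couplings}

Let $\mathcal J$ be the $n\times n$ matrix with all entries equal to one. The Kirchhoff coupling corresponds to $\Pi=\mathcal J/n$ and $\Lambda=0$. By Theorem~\ref{thm:geo} it is therefore, for every $n$, the shrinking limit of one fixed planar Dirichlet junction, and the same is true of every real scale-invariant coupling. The $\delta'_{\mathrm s}$ coupling of strength $\beta\ne0$ has $\Pi=1$ and $\Lambda=\beta^{-1}\mathcal J$. It can be obtained on any given junction from a scalar potential $\eps^{-2}V+\eps^{-1}W$, in which only $W$ depends on $\beta$, or on a Dirichlet network by changing the radii of finitely many holes. In both cases the error is of the exact order $\eps^{1/2}$.

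\end{document}
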